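\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\IA}{\mathcal{I}_\A}
\newcommand{\NA}{\mathcal{N}_\A}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\app}{\mathbf{app}}
\newcommand{\id}{\mathit{id}}
\newcommand{\cox}{\mathit{cox}}
\newcommand{\BIdot}{\mathbf{BI}(\_)^\bullet}
\newcommand{\BCI}{\mathbf{BCI}}
\newcommand{\BCpmI}{\mathbf{BC^\pm I}}
\newcommand{\BCIWK}{\mathbf{BCIWK}}

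\title{Internal Operads from Natural Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hasegawa's theorem that the internal operad construction is left adjoint to the forgetful functor from closed operads to extensional combinatory algebras. Applying the combinator $\BB$ is an endomorphism of the composition monoid of such an algebra. The natural transformations between its powers supply an operad for general reasons, and the extensionality axioms say that the combinators satisfy their defining equations there. Bracket abstraction in this operad produces the internal operad, and bracket abstraction in a product of operads produces its universal property. The same argument settles the planar, linear, braided and classical cases, and gives an adjoint equivalence in each.
\end{abstract}

\section{Introduction}

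A combinatory algebra interprets $\lambda$-terms without having any variables. To give a meaning to open terms, one looks for an operad whose constants are the elements of the algebra. Hasegawa \cite{Has} discovered that, for extensional algebras, all the operations of such an operad can be found among the elements themselves. This paper explains why, with very little calculation.

\subsection{The Internal Operad Adjunction}

Let $\A$ be an extensional $\BIdot$-algebra (see Section~\ref{sec:planar}). Write $a\circ b$ for $\BB\,a\,b$, and $\BB^m$ for the $m$-fold composite of $\BB$. The \emph{internal operad} of $\A$ is given by
\begin{equation}\label{eq:internal}
\begin{gathered}
\IA(m)=\{a^\bullet\circ\BB^m\mid a\in\A\},\qquad \id=\II,\qquad \app=\BB,\\
t(u_1,\dots,u_n)=u_1\circ(\BB\,u_2)\circ\dots\circ(\BB^{n-1}u_n)\circ t .
\end{gathered}
\end{equation}

\begin{main}[Hasegawa \cite{Has}]
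For every extensional $\BIdot$-algebra $\A$, the data \eqref{eq:internal} form a closed operad with $\IA(0)\cong\A$, and $\A\mapsto\IA$ is left adjoint to $\PP\mapsto\PP(0)$. The same holds for extensional $\BCI$-, $\BCpmI$- and $\BCIWK$-algebras, with closed symmetric, braided and cartesian operads respectively.
\end{main}

\subsection{Finding an Ambient Operad}

On the face of it there are three things to compute. The sets $\IA(m)$ must be closed under composition, composition must obey the operad laws, and the comparison map into another closed operad must preserve composition. We obtain all three from one lemma and one example.

The lemma is ordinary bracket abstraction: in \emph{any} operad where the combinators satisfy their defining equations, the operations $a\,x_1\cdots x_m$ form a suboperad. The example is the operad $\NA$ of natural transformations $T^m\Rightarrow T$, where $T$ is the endomorphism $a\mapsto\BB\,a$ of the monoid $(\A,\circ,\II)$. It is an endomorphism operad, so its laws need no checking. The four extensionality axioms involving $(\_)^\bullet$ turn out to be the four hypotheses of the lemma.

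Applied to $\NA$, the lemma gives $\IA$. Applied to $\NA\times\PP$, it gives the graph of the homomorphism $\IA\to\PP$.

\subsection{Related Work}

The construction, the axioms and the theorem are all from \cite{Has}; the $\BCI$ axioms go back to \cite{HasB}. The route taken in \cite{Has}, with most calculations left to the reader, and again by Hasegawa and Lechenne \cite{HL}, is to say that $c$ has \emph{arity} $m\to n$ when $c^\bullet\circ\BB^{m+1}=(\BB\,c)\circ\BB^n$. One proves that arities are stable under composition and under adding strands on either side, and assembles a monoidal category from them. An exchange law is observed there as a consequence of having an arity. Our change is to make that consequence the definition and read it as naturality. Stability is then automatic, and the arity equation is needed only for individual combinators.

The equivalence of categories is not claimed as new. It is stated for the cartesian case in \cite{Has}, following Hyland \cite{Hyl}. Equivalences with semi-closed operads, which also cover non-extensional algebras, are given by Hasegawa \cite{HasP} in the planar case and by De Faveri \cite{DF} in the linear case. The latter shows, by induction on derivations, that abstraction respects equality of polynomials, and then verifies the operad laws. Neither step occurs here. Nester \cite{Nes} relates semi-closed operads to planar $\lambda$-models in a multicategory which is given as part of the data, whereas our task is to find an ambient operad from the axioms alone.

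Several ingredients are borrowed. Planar bracket abstraction is Tomita's \cite{Tom}, and its operadic form (Lemma~\ref{lem:abs}) appears in work of Kuzmin, Nester, Reimaa and Speight \cite{KNRS}; we include the proof. Reading extensionality axioms as the statement that combinator laws survive the addition of indeterminates goes back to Freyd \cite{Fre}; see also Selinger \cite{Sel}. Intertwiners between powers of an endomorphism are familiar from the theory of superselection sectors \cite{DHR}. Constructing a homomorphism through its graph is a standard device of universal algebra.

\subsection{Organization of This Paper}

Section~\ref{sec:planar} fixes the definitions and recalls bracket abstraction. Section~\ref{sec:nat} constructs $\NA$, and Section~\ref{sec:internal} deduces the planar theorem. Section~\ref{sec:var} treats the other three cases, and Section~\ref{sec:concl} concludes. The general facts about braided and cartesian structure used in Section~\ref{sec:var} are stated in Appendix~\ref{app}. No result about combinatory algebras is assumed.

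\section{Planar Combinatory Algebras}\label{sec:planar}

\subsection{Closed Operads}

Operads are planar unless stated otherwise \cite{Lei}. For an object $X$ of a strict monoidal category, the arrows $X^{\otimes m}\to X$ form the \emph{endomorphism operad} of $X$. Products of operads are formed arity by arity.

Our operads come with a chosen operation $\app\in\PP(2)$, which homomorphisms preserve and suboperads contain. We abbreviate $\app(p,q)$ to $p\,q$, associating to the left. The letters $f,g,w,x,y,z$ are \emph{variables}, each standing for a copy of $\id$; thus $x\,(y\,z)$ is $\app(\id,\app)$. Operad composition is substitution, so an equation between such expressions remains true when operations are substituted for its variables.

The operad $\PP$ is \emph{closed} if $p\mapsto p\,x$ is a bijection $\PP(m)\to\PP(m+1)$ for all $m$. Equivalently,
\begin{equation}\label{eq:closed}
a\longmapsto a\,x_1\cdots x_m\quad\text{is a bijection }\PP(0)\to\PP(m)\text{ for all }m.
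\end{equation}
A homomorphism between closed operads commutes with these bijections, and so with their inverses. It therefore preserves abstraction.

\subsection{Extensional $\BIdot$-algebras}

A \emph{$\BIdot$-algebra} is a set $\A$ with a binary application, elements $\BB,\II$ and a map $a\mapsto a^\bullet$ such that $\BB\,a\,b\,c=a\,(b\,c)$, $\II\,a=a$ and $a^\bullet\,b=b\,a$. We put
\[
a\circ b=\BB\,a\,b,\qquad Ta=\BB\,a,\qquad \BB^0=\II,\qquad \BB^m=\BB\circ\dots\circ\BB\ \ (m\text{ factors}).
\]
Thus $(a\circ b)\,c=a\,(b\,c)$ and $\BB^m\,a=T^ma$. Application binds more tightly than $\circ$, and $\circ$ is bracketed to the right until we know it to be associative.

\begin{definition}
A $\BIdot$-algebra is \emph{extensional} if it satisfies the five axioms below. (The last two columns are for the next proof.)
\[
\begin{array}{|lrcl|l|l|}
\hline
&&&&\text{variables}&\text{value}\\ \hline
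(\mathrm{BI})&\BB\,\II&=&\II& x,y& x\,y\\
(\mathrm{app}\bullet)&(a\,b)^\bullet&=&b^\bullet\circ a^\bullet\circ\BB& x& x\,(a\,b)\\
(\mathrm{I}\bullet)&\II^\bullet\circ\BB&=&\II& x,y& x\,y\\
(\mathrm{B}\bullet)&\BB^\bullet\circ\BB^3&=&T\BB\circ\BB& x,y,z,w& x\,(y\,(z\,w))\\
(\bullet\bullet)&a^{\bullet\bullet}\circ\BB&=&Ta^\bullet\circ\BB& x,y& x\,(y\,a)\\
\hline
\end{array}
\]
\end{definition}

\begin{proposition}\label{prop:forget}
$\PP\mapsto\PP(0)$ is a functor from closed operads to extensional $\BIdot$-algebras.
\end{proposition}

\begin{proof}
By \eqref{eq:closed} there are unique constants with $\II\,x=x$, $\BB\,x\,y\,z=x\,(y\,z)$ and $a^\bullet\,x=x\,a$. Being unique, they are preserved by homomorphisms. Apply either side of an axiom to the variables in the table; these three equations reduce it to the value shown. By \eqref{eq:closed} the two sides are equal.
\end{proof}

\subsection{Interpretations and Bracket Abstraction}

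\begin{definition}
An \emph{interpretation} of a $\BIdot$-algebra $\A$ in an operad $\PP$, not necessarily closed, is a map $h:\A\to\PP(0)$ such that
\[
h(a\,b)=h(a)\,h(b),\qquad h(\II)\,x=x,\qquad h(\BB)\,x\,y\,z=x\,(y\,z),\qquad h(a^\bullet)\,x=x\,h(a).
\]
\end{definition}

When $\PP$ is closed, the interpretations are exactly the algebra homomorphisms $\A\to\PP(0)$, by the uniqueness just used.

\begin{lemma}\label{lem:abs}
If $h$ is an interpretation of $\A$ in $\PP$, then the sets $\PP_h(m)=\{h(a)\,x_1\cdots x_m\mid a\in\A\}$ form a suboperad of $\PP$.
\end{lemma}

\begin{proof}
Call an operation a \emph{polynomial} if it is built from $\id$ and the constants $h(a)$ by application. Polynomials include $\app=x\,y$ and are closed under substitution, so they form a suboperad. Those of arity $0$ are the $h(a)$. It remains to write each polynomial of positive arity as $q\,x$ with $q$ a polynomial. This is an induction on its construction, using
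\[
x=h(\II)\,x,\qquad p\,(q\,x)=h(\BB)\,p\,q\,x,\qquad q\,x\,h(a)=h(a^\bullet)\,(q\,x)=h(\BB)\,h(a^\bullet)\,q\,x .
\]
The second equation handles an application whose argument has positive arity, and the third one whose argument has arity $0$.
\end{proof}

\section{The Operad of Natural Transformations}\label{sec:nat}

\subsection{The Composition Monoid}

In any $\BIdot$-algebra, applying both sides of the left-hand equation below to $b$ shows that
\begin{equation}\label{eq:arity}
c^\bullet\circ\BB^{m+1}=Tc\circ\BB^n\quad\Longrightarrow\quad T^mb\circ c=c\circ T^nb\ \text{ for all }b.
\end{equation}
From now on $\A$ is extensional. Axioms $(\mathrm{B}\bullet)$ and $(\bullet\bullet)$ are instances of the left-hand equation, so
\begin{equation}\label{eq:natural}
T^2b\circ\BB=\BB\circ Tb,\qquad b\circ a^\bullet=a^\bullet\circ Tb .
\end{equation}

\begin{lemma}\label{lem:monoid}
$(\A,\circ,\II)$ is a monoid, and $T$ is an endomorphism of it.
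\end{lemma}

\begin{proof}
Applying the first equation of \eqref{eq:natural} to $c$ gives $Tb\circ Tc=T(b\circ c)$. Applying this to $d$ gives $b\circ(c\circ d)=(b\circ c)\circ d$. Axiom $(\mathrm{BI})$ says $T\II=\II$. Finally, $(\mathrm{BI})$ and $(\mathrm{I}\bullet)$ applied to $b$ give $\II\circ b=b$ and $b\circ\II=b$.
\end{proof}

\subsection{The Extensionality Axioms as an Interpretation}

Regard this monoid as a category with one object, reading $a\circ b$ as ``first $a$, then $b$''. Then $T$ is an endofunctor, and a natural transformation $T^m\Rightarrow T^n$ is an element $t$ with
\[
T^mb\circ t=t\circ T^nb\quad\text{for all }b\in\A .
\]
For such an element we write $t:m\to n$. The endofunctors of any category form a strict monoidal category. Hence these arrows form a strict monoidal category $\Nat$ whose objects are the natural numbers. Its composition is $\circ$, its identities are $\II$, and its tensor is horizontal composition:
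\[
t\otimes u=t\circ T^nu=T^mu\circ t\qquad(t:m\to n).
\]
Let $\NA$ be the endomorphism operad of the object $1$. Its composite $t(u_1,\dots,u_n)=(u_1\otimes\dots\otimes u_n)\circ t$ is precisely the one in \eqref{eq:internal}.

By \eqref{eq:natural} we have $\BB:2\to1$ and $a^\bullet:0\to1$. We choose $\app=\BB$, and write application in $\NA$ in full to keep it apart from application in $\A$:
\[
\app(p,q)=p\circ Tq\circ\BB,\qquad\text{so}\qquad\app(p,\id)=p\circ\BB,\qquad\app(\id,q)=Tq\circ\BB .
\]

\begin{lemma}\label{lem:model}
The map $\eta(a)=a^\bullet$ is an interpretation of $\A$ in $\NA$.
\end{lemma}

\begin{proof}
We have $\app(a^\bullet,b^\bullet)=a^\bullet\circ Tb^\bullet\circ\BB=b^\bullet\circ a^\bullet\circ\BB$ by \eqref{eq:natural}. So the four conditions on an interpretation read
\[
(a\,b)^\bullet=b^\bullet\circ a^\bullet\circ\BB,\qquad
\II^\bullet\circ\BB=\II,\qquad
\BB^\bullet\circ\BB^3=T\BB\circ\BB,\qquad
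a^{\bullet\bullet}\circ\BB=Ta^\bullet\circ\BB .
\]
These are the axioms $(\mathrm{app}\bullet)$, $(\mathrm{I}\bullet)$, $(\mathrm{B}\bullet)$ and $(\bullet\bullet)$.
\end{proof}

\section{Internal Operads}\label{sec:internal}

\begin{theorem}\label{thm:planar}
For an extensional $\BIdot$-algebra $\A$, the data \eqref{eq:internal} form a closed operad, and $\eta:\A\to\IA(0)$ is an isomorphism. For every closed operad $\PP$ and homomorphism $h:\A\to\PP(0)$ there is a unique homomorphism $\bar h:\IA\to\PP$ with $\bar h(\eta(a))=h(a)$ for all $a$. Hence $\A\mapsto\IA$ is left adjoint to $\PP\mapsto\PP(0)$. The adjunction is an adjoint equivalence.
\end{theorem}

\begin{proof}
In $\NA$, the operation $\eta(a)\,x_1\cdots x_m$ is $a^\bullet\circ\BB^m$. So $\IA=(\NA)_\eta$, which is a suboperad by Lemmas~\ref{lem:abs} and~\ref{lem:model}. The element $a$ can be recovered in $\A$ as
\begin{equation}\label{eq:recover}
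(a^\bullet\circ\BB^m)\,\II=a^\bullet\,(T^m\II)=a^\bullet\,\II=a .
\end{equation}
Thus $a\mapsto a^\bullet\circ\BB^m$ is a bijection $\A\to\IA(m)$ for every $m$. It follows that $\IA$ satisfies \eqref{eq:closed}, and that the interpretation $\eta$ is a bijective homomorphism $\A\to\IA(0)$.

Given $h$, the pair $(\eta,h)$ is an interpretation in $\NA\times\PP$. By Lemma~\ref{lem:abs}, the pairs
\[
\bigl(a^\bullet\circ\BB^m,\ \ h(a)\,x_1\cdots x_m\bigr)
\]
form a suboperad of the product. By \eqref{eq:recover} the first component determines the second, so this suboperad is the graph of a family of maps $\bar h:\IA(m)\to\PP(m)$. A family of maps whose graph is a suboperad is a homomorphism. It is the only one extending $h$, because any such must send $\eta(a)\,x_1\cdots x_m$ to $h(a)\,x_1\cdots x_m$.

The unit $\eta$ is invertible. The counit is $\bar h$ for $h$ the identity of $\PP(0)$, and it is bijective by \eqref{eq:closed}.
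\end{proof}

\begin{remark}
The construction of $\bar h$ works for any interpretation $h$. Interpreting $\A$ in the operad of its planar polynomial functions gives the homomorphism of \cite[\S4.2]{Has}, which is shown there to be non-injective for some $\A$. This is consistent with the equivalence. For such $\A$ two distinct elements represent the same function, so the operad of polynomial functions, although called closed there, fails the uniqueness in \eqref{eq:closed}.
\end{remark}

\section{Variations}\label{sec:var}

For braided, symmetric or cartesian operads, we ask homomorphisms and suboperads to respect the additional actions. The proof of Theorem~\ref{thm:planar} then applies word for word once we have three things:
\begin{enumerate}
\item[(i)] the functor $\PP\mapsto\PP(0)$, and a notion of interpretation which is stable under products and amounts to an algebra homomorphism when $\PP$ is closed;
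\item[(ii)] stability of $\PP_h$ under the additional actions;
\item[(iii)] a suboperad of $\NA$ carrying the additional actions, in which $\eta$ is an interpretation.
\end{enumerate}
Interpretations will again be defined by equations, so stability under products is automatic. We begin with braids, since the linear case is a special case.

\subsection{Extensional $\BCpmI$-algebras and Closed Braided Operads}

An \emph{extensional $\BCpmI$-algebra} is a set with an application and elements $\BB,\CC^+,\CC^-,\II$ such that $\BB\,a\,b\,c=a\,(b\,c)$, $\II\,a=a$, $\CC^\pm\,a\,b\,c=a\,c\,b$, and
\[
\begin{array}{|lrcl|}
\hline
(C2)&\CC^+\,a\,b&=&\CC^-\,a\,b\\
(\lambda)&\BB\,\II&=&\II\\
(\rho)&\CC^+\,\BB\,\II&=&\II\\
(\alpha)&T\BB\circ\BB&=&(\CC^+\,\BB\,\BB)\circ\BB^2\\
(\cox_1)&\CC^\pm\circ\CC^\mp&=&\II\\
(\cox_2)&T\CC^\pm\circ\BB^2&=&(\CC^+\,\BB\,\CC^\pm)\circ\BB^2\\
(\cox_3)&T\CC^\pm\circ\CC^\pm\circ T\CC^\pm&=&\CC^\pm\circ T\CC^\pm\circ\CC^\pm\\
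(bc)&T\BB\circ\CC^\pm&=&\CC^\pm\circ T\CC^\pm\circ\BB\\
\hline
\end{array}
\]
with the signs in each equation linked. Put $a^\bullet=\CC^+\,\II\,a=\CC^-\,\II\,a$, so that $a^\bullet\,b=b\,a$.

\begin{lemma}\label{lem:bci}
An extensional $\BCpmI$-algebra is an extensional $\BIdot$-algebra. Moreover, for $\CC$ either of $\CC^\pm$,
\[
\textup{(a)}\ \ \CC\,b\,a=a^\bullet\circ b,\qquad
\textup{(b)}\ \ Ta^\bullet=a^\bullet\circ\CC,\qquad
\textup{(c)}\ \ \CC^\bullet\circ\BB^3=T\CC\circ\BB^2 .
\]
\end{lemma}

\begin{proof}
Axiom $(\rho)$ applied to $b$ gives $b\circ\II=b$. Hence $(bc)$ applied to $\II,a$ gives
\[
Ta^\bullet=\CC\,(\CC\circ\BB\,\II)\,a=\CC\,\CC\,a .
\]
Applying this to $b$ yields (a), and then (b) follows.

By (a), axiom $(\rho)$ is $(\mathrm{I}\bullet)$, and $(\alpha)$ is $(\mathrm{B}\bullet)$ up to bracketing. The proof of Lemma~\ref{lem:monoid} uses only $(\mathrm{BI})$, $(\mathrm{I}\bullet)$, and $(\mathrm{B}\bullet)$ applied to an argument, where bracketing makes no difference. So that lemma holds here. Consequently $(\mathrm{B}\bullet)$ holds, and $(\cox_2)$ is (c).

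By $(\cox_1)$, axiom $(bc)$ for the opposite sign can be rewritten as $\BB\circ\CC=T\CC\circ\CC\circ T\BB$. Applying this to $\II,a,b$ gives $(\mathrm{app}\bullet)$:
\[
(a\,b)^\bullet=\CC\,(\CC\,\BB\,a)\,b=b^\bullet\circ a^\bullet\circ\BB .
\]
By (c) and \eqref{eq:arity} we have $T^2b\circ\CC=\CC\circ T^2b$. Applying this to $\II,a$ gives $b\circ a^\bullet=\CC\,(Tb)\,a=a^\bullet\circ Tb$. Finally, expanding $a^{\bullet\bullet}=(\CC\,\II\,a)^\bullet$ by $(\mathrm{app}\bullet)$, we obtain $(\bullet\bullet)$:
\[
a^{\bullet\bullet}\circ\BB
=a^\bullet\circ\II^\bullet\circ\CC^\bullet\circ\BB^3
=a^\bullet\circ\II^\bullet\circ T\CC\circ\BB^2
=a^\bullet\circ\CC\circ\II^\bullet\circ\BB^2
=Ta^\bullet\circ\BB .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:braided}
Theorem~\ref{thm:planar} holds for extensional $\BCpmI$-algebras and closed braided operads, where $\sigma_i^{\pm1}$ acts on $\IA$ by $t\mapsto T^{i-1}\CC^\pm\circ t$.
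\end{theorem}

\begin{proof}
(i) In a closed braided operad $\PP$, define $\CC^\pm$ by
\begin{equation}\label{eq:C}
\CC^\pm\,x\,y\,z=(x\,y\,z)\sigma_2^{\pm1}.
\end{equation}
By equivariance, this equation implies
\begin{equation}\label{eq:Cgen}
\CC^\pm\,p\,x_1\cdots x_n=(p\,x_1\cdots x_n)\sigma_{k+1}^{\pm1}\qquad(p\in\PP(k),\ n\ge2).
\end{equation}
Substituting a constant for $y$ in \eqref{eq:C} deletes one of the crossing strands. So $\CC^\pm\,b\,a\,z=b\,z\,a$, that is, $\CC^\pm\,b\,a=a^\bullet\circ b$. This gives $\CC^\pm\,a\,b\,c=a\,c\,b$, axiom $(C2)$ and $\CC^+\,\II\,a=a^\bullet$. It also reduces $(\lambda),(\rho),(\alpha)$ to Proposition~\ref{prop:forget}. By \eqref{eq:Cgen}, the two sides of each remaining axiom have the following common value:
\[
\begin{array}{|l|l|l|}
\hline
&\text{variables}&\text{value}\\ \hline
(\cox_1)&f,x,y&f\,x\,y\\
(\cox_2)&f,g,x,y&(f\,(g\,x\,y))\,\sigma_3^{\pm1}\\
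(\cox_3)&f,x,y,z&(f\,x\,y\,z)\,(\sigma_2\sigma_3\sigma_2)^{\pm1}\\
(bc)&f,x,y,z&(f\,(x\,y)\,z)\,\sigma_3^{\pm1}\sigma_2^{\pm1}\\
\hline
\end{array}
\]
Here $(\cox_3)$ uses the braid relation, and $(bc)$ uses $\sigma_2^{\pm1}[1,1,2]=\sigma_3^{\pm1}\sigma_2^{\pm1}$. So $\PP(0)$ is an extensional $\BCpmI$-algebra, functorially in $\PP$. We now require of an interpretation, in addition, that $h(\CC^\pm)$ satisfy \eqref{eq:C}. For closed $\PP$, interpretations are then exactly the homomorphisms.

(ii) Equation \eqref{eq:Cgen} holds for $h(\CC^\pm)$. Hence
\[
(h(a)\,x_1\cdots x_n)\sigma_i^{\pm1}=h(\CC^\pm)\,(h(a)\,x_1\cdots x_{i-1})\,x_i\cdots x_n ,
\]
and the right-hand side lies in $\PP_h$ by Lemma~\ref{lem:abs}.

(iii) By Lemma~\ref{lem:bci}(c) and \eqref{eq:arity}, the $\CC^\pm$ are arrows $2\to2$ of $\Nat$. By $(\cox_1)$ and $(\cox_3)$ they are mutually inverse and satisfy the braid relation. So $\sigma_i^{\pm1}\mapsto T^{i-1}\CC^\pm$ defines a strict monoidal functor from the braid category to $\Nat$. Write $c_{m,n}$ for the image of its braiding, and put
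\[
\gamma^\pm_m=\CC^\pm\circ T\CC^\pm\circ\dots\circ T^{m-1}\CC^\pm,\qquad\text{so that}\quad\gamma_m^+=c_{1,m},\quad\gamma_m^-=c_{m,1}^{-1}.
\]
Say that $t:m\to n$ \emph{slides} if $Tt\circ\gamma_n^\pm=\gamma_m^\pm\circ t$ for both signs. This means that $c_{1,-}$ and $c_{-,1}$ are natural at $t$. Images of braids slide, and so do composites of sliding arrows. If $t:m\to n$ and $u:k\to l$ slide, then so does $t\otimes u$, since for either sign
\begin{align*}
T(t\otimes u)\circ\gamma_{n+l}
&=T^{m+1}u\circ Tt\circ\gamma_n\circ T^n\gamma_l
=T^{m+1}u\circ\gamma_m\circ t\circ T^n\gamma_l\\
&=\gamma_m\circ T^m(Tu\circ\gamma_l)\circ t
=\gamma_{m+k}\circ(t\otimes u).
\end{align*}
Thus the sliding arrows form a monoidal subcategory $\Nat'$. It is braided by $c$: the hexagon identities are inherited from the braid category, and they reduce naturality of $c$ to that of $c_{1,-}$ and $c_{-,1}$.

Axiom $(bc)$ says that $\BB$ slides. By Lemma~\ref{lem:bci}(b), $Ta^\bullet\circ\CC^\pm=a^\bullet\circ\CC^\mp\circ\CC^\pm=a^\bullet$, so $a^\bullet$ slides. The endomorphism operad of $1$ in $\Nat'$ is therefore a braided suboperad of $\NA$ containing every $a^\bullet$. In it, equation \eqref{eq:C} for $\eta(\CC^\pm)$ is Lemma~\ref{lem:bci}(c).
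\end{proof}

\subsection{Extensional $\BCI$-algebras and Closed Symmetric Operads}

An \emph{extensional $\BCI$-algebra} is an extensional $\BCpmI$-algebra with $\CC^+=\CC^-$. We write $\CC$ for this element and $\gamma_m$ for $\gamma_m^\pm$.

\begin{theorem}\label{thm:sym}
Theorem~\ref{thm:planar} holds for extensional $\BCI$-algebras and closed symmetric operads.
\end{theorem}

\begin{proof}
If $\CC^+=\CC^-$, then $\Nat'$ and $\IA$ are symmetric. If $\PP$ is symmetric, then $\CC^+=\CC^-$ in $\PP(0)$ by \eqref{eq:C}. So Theorem~\ref{thm:braided} restricts to these full subcategories.
\end{proof}

\subsection{Extensional $\BCIWK$-algebras and Closed Cartesian Operads}

An \emph{extensional $\BCIWK$-algebra} is an extensional $\BCI$-algebra with elements $\WW,\KK$ satisfying the nine axioms below.
\[
\begin{array}{|rcl|l|l|}
\hline
&&&\text{variables}&\text{value}\\ \hline
\WW^\bullet\circ\BB^2&=&T\WW\circ\BB^2&f,g,x&f\,(g\,x\,x)\\
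\KK^\bullet\circ\BB^2&=&T\KK&f,g,x&f\,g\\ \hline
\WW\circ\KK&=&\II&f,x&f\,x\\
\WW\circ\WW&=&\WW\circ T\WW&f,x&f\,x\,x\,x\\
\WW\circ\CC&=&\WW&f,x&f\,x\,x\\ \hline
\BB\circ\WW&=&T\WW\circ\WW\circ T\CC\circ\BB\circ T\BB&f,x,y&f\,(x\,y)\,(x\,y)\\
\BB\circ\KK&=&\KK\circ\KK&f,x,y&f\\
a^\bullet\circ\WW&=&a^\bullet\circ a^\bullet&f&f\,a\,a\\
a^\bullet\circ\KK&=&\II&f&f\\
\hline
\end{array}
\]

\begin{lemma}\label{lem:WK}
$\WW:1\to2$ and $\KK:1\to0$ are arrows of $\Nat'$.
\end{lemma}

\begin{proof}
Let $(t,n)$ be $(\WW,2)$ or $(\KK,0)$. The first two axioms say $t^\bullet\circ\BB^2=Tt\circ\BB^n$, so $t:1\to n$ by \eqref{eq:arity}. By Theorem~\ref{thm:sym} we may regard $\A$ as the constants of a closed symmetric operad, and calculate there with variables. Applying the axiom to $g,f,x$ gives
\[
g\,(t\,f\,x)=t\,(\BB^n\,g\,f)\,x .
\]
Substitute $\CC\,\II\,y$ for $g$. We have $\BB^n\,(\CC\,\II\,y)\,f=\gamma_n\,f\,y$, since both sides applied to $z_1,\dots,z_n$ give $f\,z_1\cdots z_n\,y$. Therefore
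\[
(\CC\circ t)\,f\,y\,x=t\,f\,x\,y=t\,(\gamma_n\,f\,y)\,x=(Tt\circ\gamma_n)\,f\,y\,x .
\]
By \eqref{eq:closed}, $Tt\circ\gamma_n=\gamma_1\circ t$, so $t$ slides.
\end{proof}

\begin{theorem}\label{thm:cart}
Theorem~\ref{thm:planar} holds for extensional $\BCIWK$-algebras and closed cartesian operads.
\end{theorem}

\begin{proof}
(i) In a closed cartesian operad, define $\WW$ and $\KK$ by
\begin{equation}\label{eq:WK}
\WW\,x\,y=x\,y\,y,\qquad\KK\,x\,y=x .
\end{equation}
The table verifies the nine axioms as before. We require of an interpretation, in addition, that $h(\WW)$ and $h(\KK)$ satisfy \eqref{eq:WK}.

(ii) Put $p=h(a)\,x_1\cdots x_{i-1}$. The contractions and weakenings of elements of $\PP_h$ have the forms
\[
p\,x_i\,x_i\,x_{i+1}\cdots x_n=h(\WW)\,p\,x_i\cdots x_n,\qquad
p\,x_{i+1}\cdots x_n=h(\KK)\,p\,x_i\cdots x_n ,
\]
and the right-hand sides lie in $\PP_h$ by Lemma~\ref{lem:abs}.

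(iii) By Lemma~\ref{lem:WK} and the middle three axioms, $(1,\WW,\KK)$ is a cocommutative comonoid in the symmetric monoidal category $\Nat'$. Its tensor square has comultiplication $T\WW\circ\WW\circ T\CC$ and counit $\KK\circ\KK$. Since $\BB\otimes\BB=\BB\circ T\BB$ and $a^\bullet\otimes a^\bullet=a^\bullet\circ a^\bullet$, the last four axioms say that $\BB$ and $a^\bullet$ are comonoid morphisms.

Cocommutative comonoids form a cartesian category. So the endomorphism operad of $(1,\WW,\KK)$ in that category is a cartesian suboperad of $\NA$ containing every $a^\bullet$. Contractions and weakenings act on it by $t\mapsto T^{i-1}\WW\circ t$ and $t\mapsto T^{i-1}\KK\circ t$. Hence the equations \eqref{eq:WK} for $\eta(\WW)$ and $\eta(\KK)$ are the first two axioms.
\end{proof}

Theorems~\ref{thm:planar}, \ref{thm:braided}, \ref{thm:sym} and~\ref{thm:cart} together prove the Main Theorem.

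\section{Conclusion and Future Work}\label{sec:concl}

The internal operad is the operad of polynomials inside the endomorphism operad of $T$. Its laws are inherited from natural transformations, and its universal property is a second use of the lemma that constructs it. Symmetry, braiding and cartesian structure only change the ambient operad.

Our argument depends on extensionality through the unit laws of Lemma~\ref{lem:monoid}, so it does not reprove the non-extensional results of \cite{Hyl,HasP,DF}. It would be interesting to see whether they follow in the same way when the monoid is replaced by a category of idempotents. The ribbon combinatory algebras of \cite{HL} are another natural test of the method.

\appendix
\section{Braided and Cartesian Operads}\label{app}

\subsection{Braided Operads}

The braid group on $n$ strands has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$. In a \emph{braided operad} this group acts on $\PP(n)$ on the right, subject to the equivariance conditions
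\begin{align*}
(ps)(q_1,\dots,q_n)&=\bigl(p(q_{s^{-1}(1)},\dots,q_{s^{-1}(n)})\bigr)\,s[k_1,\dots,k_n],\\
p(q_1s_1,\dots,q_ns_n)&=\bigl(p(q_1,\dots,q_n)\bigr)(s_1\oplus\dots\oplus s_n).
\end{align*}
Here $q_i\in\PP(k_i)$, the braid $s[k_1,\dots,k_n]$ has $k_i$ parallel strands in place of the $i$-th input strand of $s$, and $\oplus$ is juxtaposition. The inputs of $ps$ pass through $s$ before reaching $p$. A braided operad is \emph{symmetric} if every $\sigma_i^2$ acts trivially. In a braided (or symmetric) strict monoidal category, every endomorphism operad is braided (or symmetric), with braids acting by precomposition.

The \emph{braid category} has the natural numbers as objects, the braid groups as automorphism groups, and no other arrows. It is a braided strict monoidal category. Let $X$ be an object of a strict monoidal category, and let $r$ be an automorphism of $X\otimes X$ such that $r\otimes X$ and $X\otimes r$ satisfy the braid relation. Then there is a unique strict monoidal functor from the braid category sending $1$ to $X$ and the braid $\sigma_1$ on two strands to $r$ \cite{JS}.

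\subsection{Cartesian Operads}

A \emph{cartesian operad}, or abstract clone, is an operad in which variables may be permuted, repeated and omitted. That is, each function $\{1,\dots,n\}\to\{1,\dots,m\}$ acts as a map $\PP(n)\to\PP(m)$, functorially and compatibly with substitution. These actions are generated by adjacent transpositions, \emph{contractions} (identifying two adjacent variables) and \emph{weakenings} (inserting an unused variable). If the tensor of a strict monoidal category is a cartesian product, every endomorphism operad in it is cartesian, with contractions and weakenings acting by precomposition with diagonals and projections.

We also use the following fact \cite{Fox}. The cocommutative comonoids and comonoid morphisms in a symmetric monoidal category form a category with finite products. The product is the tensor, the terminal object is the unit, and the diagonals and the maps to the terminal object are the comultiplications and the counits.

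\end{document}
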